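# Sharp Conditions for Inpainting from Thin Traces via Clustered Sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** King, Kutyniok and Zhuang proved that $\ell_1$ minimization of shearlet coefficients inpaints a line singularity, filtered to frequency $4^j$, across one gap of width $o(2^{-j})$. In that theorem and its later extensions, asymptotically all of the image is known. We show that almost none of it needs to be. First, we bound the error for curvilinear singularities and arbitrarily many gaps, separated by known traces only one pixel wide. Second, we find a necessary and sufficient condition on the traces for asymptotically exact recovery of $C^2$ curves, and we prove that no stable method succeeds when it fails. Finally, we prove lower bounds for $\ell_1$ minimization itself, which separate shearlets from wavelets. For instance, if each pixel column is kept with probability $p_j$, then shearlet inpainting converges in the analysis norm exactly when $2^jp_j\to\infty$, and wavelet inpainting exactly when $p_j\to1$.

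## 1 Introduction

A seismic image is assembled from vertical traces, one for each sensor, and is dominated by curved wavefronts. When sensors are scarce, the wavefronts have to be continued across the gaps between the traces. A successful way to do this is to minimize the $\ell_1$ norm of curvelet or shearlet coefficients. Experiments [HH] and the analysis of variational inpainting [CK] both suggest that the width of the gaps matters more than their total area.

The continuum analysis of this method was begun by King, Kutyniok and Zhuang [KKZ]. They removed one strip of width $h_j$ from a straight line filtered to frequency $4^j$. They showed that the relative $L^2$ error tends to zero if $h_j=o(2^{-j})$ for shearlets, and if $h_j=o(4^{-j})$ for wavelets. Genzel and Kutyniok [GK] treated systems of general anisotropy, measured the error in the $\ell_1$ analysis norm, and obtained rapid decay for slightly smaller gaps. Guo, Labate and Rodriguez Ayllon [GLA] passed to curved singularities, and Do, Levie and Kutyniok [DLK] combined inpainting with geometric separation.

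To our knowledge, all of these results are sufficient conditions for a missing region that shrinks to nothing. Whether shearlets provably outperform wavelets under $\ell_1$ minimization was left open in [KKZ] and [GK]. Related work concerns different models: randomly missing pixels for discrete wavelet frames [CSY, CCY], and Fourier measurements [KL, AFG].

### 1.1 A Continuum Model with Many Gaps

Fix $w\in C^\infty(\mathbb R)$, positive on $(-\rho,\rho)$ and zero elsewhere. (Sections 4 and 5 use only $w\not\equiv0$ in place of positivity.) Fix positive numbers $A_1,A_2,\dots$, and for $2\le k\le\infty$ let
$$\mathcal K^k=\{\gamma\in C^k(\mathbb R):\ |\gamma^{(l)}|\le A_l\text{ for }1\le l\le k\}.$$
Let $F$ be a filter such that $\hat F\in C_c^\infty(\mathbb R^2\setminus\{0\})$ does not vanish identically on any line through the origin. The image at scale $j$ is
$$f_j(x)=16^j\int w(t)\,F\big(4^j(x_1-t,\;x_2-\gamma(t))\big)\,dt. \tag{1}$$
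The model of [KKZ] is the case $\gamma=0$, with a particular $F$.

The image is known on $E_j\times\mathbb R$. We assume only that **$E_j\subseteq\mathbb R$ is closed and each of its components has length at least $4^{-j}$**, the size of one pixel. The components of $E_j^c$ are the *gaps*. Let $h_j(t)$ be the length of the gap containing $t$, with $h_j=0$ on $E_j$, and put
$$D_j=\int_{-\rho}^{\rho}\min\{1,2^jh_j(t)\}\,dt,\qquad D_{j,N}=\int_{-\rho-1}^{\rho+1}\min\{1,2^jh_j(t)\}^N\,dt.$$
We write $P_K$ and $P_M$ for multiplication by the indicators of $E_j\times\mathbb R$ and of its complement.

### 1.2 Sparsifying Systems

We use the two Parseval frames of [KKZ], with all windows taken to be $C^\infty$.

The *Meyer wavelets* have Fourier transforms
$$4^{-\nu}W^\iota(4^{-\nu}\xi)e^{-2\pi i\xi\cdot z},\qquad \nu\in\tfrac12\mathbb Z,\quad z\in4^{-\nu}\mathbb Z^2.$$
Here $W^\iota$ is $W\otimes W_0$, $W\otimes W$ or $W_0\otimes W$. The window $W_0$ is supported in $|\xi|\le\frac18$, and $W$ in $\frac1{16}\le|\xi|\le\frac14$.

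The *shearlets* are those of Guo and Labate [GL]. In the vertical cone they have Fourier transforms
$$2^{-3\nu/2}\,\mathcal W(4^{-\nu}\xi)\,V(2^\nu\xi_1/\xi_2-\ell)\,e^{-2\pi i\xi\cdot z},\qquad \nu\in\mathbb N_0,\quad|\ell|<2^\nu,$$
where $(2^\nu z_1,\,4^\nu z_2+\ell2^\nu z_1)\in\mathbb Z^2$. The window $\mathcal W$ has compact support away from the origin, and $V$ is supported in $[-1,1]$. The system also contains the mirror images of these functions for the horizontal cone, seam elements with $|\ell|=2^\nu$, and the translates of a scaling function. We assign the scale $\nu=0$ to the latter.

An element of scale $\nu$ has width $4^{-\nu}$ and length
$$a_\nu=4^{-\nu}\ \text{(wavelets)},\qquad a_\nu=2^{-\nu}\ \text{(shearlets)}.$$
Either system $\Phi=\{\phi_\eta\}$ splits into *blocks*, each consisting of the translates of one function. A block has a scale $\nu$ and a unit direction $e$, and $\phi_\eta$ has a center $z_\eta$ with first coordinate $t_\eta$. Besides the Parseval property, we need three facts.

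* **(F1)** We have $\phi_\eta(x)=(4^\nu/a_\nu)^{1/2}g_\eta\big(4^\nu e\cdot(x-z_\eta),\,a_\nu^{-1}e^\perp\cdot(x-z_\eta)\big)$. The $\hat g_\eta$ have uniformly bounded derivatives of each order and are supported in $\{C^{-1}\le|\zeta_1|\le C,\ |\zeta_2|\le C\}$. For the scaling function, the lower bound on $|\zeta_1|$ is dropped.
* **(F2)** A rectangle with side $4^{-\nu}$ along $e$ and side $a_\nu$ along $e^\perp$ contains at most $C$ centers of the block.
* **(F3)** There are three wavelet blocks per scale. For a unit vector $d$ and $\theta\ge2^{-\nu}$, at most $C2^\nu\theta$ shearlet blocks of scale $\nu$ satisfy $|d\cdot e^\perp|\le\theta$.

These follow from the formulas. For wavelets, $e$ is a coordinate vector. For the displayed shearlets, take $e$ parallel to $(2^{-\nu}\ell,1)$ and substitute $\xi=4^\nu\zeta_1e+2^\nu\zeta_2e^\perp$. The argument of $V$ becomes $\pm\zeta_2/(e_24^{-\nu}\xi_2)$, and $4^{-\nu}|\xi_2|\asymp|\zeta_1|\asymp1$ on the support. A seam element consists of two such pieces, joined smoothly.

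### 1.3 Recovery Algorithms

The *analysis norm* is $\|g\|_\Phi=\|\Phi^*g\|_1=\sum_\eta|\langle g,\phi_\eta\rangle|$. It dominates $\|g\|_2$. We denote by $L_j$ any solution of
$$\min_{L\in L^2(\mathbb R^2)}\|L\|_\Phi\quad\text{subject to}\quad P_KL=P_K(f_j+n). \tag{2}$$
The whole frame, with all its scales, enters (2). The noise $n$ is zero unless it is mentioned. We also consider one step of hard thresholding, applied to reweighted data.

### 1.4 Asymptotic Results

For shearlets, Theorem 5.3 gives, for every mask and every $N$,
$$\frac{\|L_j-f_j\|_\Phi}{\|f_j\|_\Phi}\le\begin{cases}C\,(D_j+2^{-j})^{1/24},&\gamma\in\mathcal K^2,\\ C_N\,(D_{j,N}+2^{-Nj}),&\gamma\in\mathcal K^\infty.\end{cases}$$
Thus gaps of width $o(2^{-j})$ are filled however many there are. Theorem 6.4 is the converse: **stable recovery of all $C^2$ curves is possible, by any method, if and only if $D_j\to0$, and shearlet $\ell_1$ minimization then achieves it.**

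For an image with $4^j$ pixel columns, $\omega(2^j)$ equispaced columns therefore suffice, and no choice of $O(2^j)$ columns does.

### 1.5 Wavelets versus Shearlets

For one gap of width $h$, filling with zeros already gives a relative $L^2$ error of order $\sqrt h$. Convergence of that error therefore does not show that the gap has been filled. One should either divide by $\|P_Mf_j\|_2$ or remove a fixed proportion of the image.

We separate the two systems in both senses (Corollaries 6.2 and 6.3). In particular, there are masks for which the relative $L^2$ error of (2) is $O(2^{-Nj})$ for every $N$ with shearlets, and stays bounded away from zero with wavelets.

### 1.6 Approach

Clustered sparsity and cluster coherence come from [DK] and [KKZ]. The coherence of [KKZ] is formed with the indicator of the missing set, and it is not small when nearly everything is missing. We replace the indicator by the derivative of a small sawtooth function that has slope one on the gaps. An integration by parts along the edge then gains the ratio of gap width to shearlet length. The resulting weights on the traces are those of the trapezoidal rule, as in the adaptive weights method of irregular sampling [FGS].

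The lower bounds for (2) come from deleting the edge inside long gaps. Cutting a curve into parabolic pieces goes back to [CDo], and Lemma 3.1 is a variant of the almost orthogonality estimates in [CDe, GrK].

### 1.7 Contents

Section 2 contains the Hilbert space estimates, and Section 3 adapts them to the model. Sections 4 and 5 give upper bounds for wavelets and shearlets. Section 6 gives the lower bounds and the comparison. Section 7 discusses extensions and limitations, and Section 8 proves the coefficient estimates.

Throughout, $\langle x\rangle=1+|x|$. Constants may depend on $w$, $F$, the frame, the $A_l$ and parameters fixed in a statement, but never on $j$, $\gamma$ or $E_j$. Except in Lemma 3.1, $j$ is assumed larger than such a constant.

## 2 Abstract Upper and Lower Bounds for Data Recovery

Let $\Phi$ be a Parseval frame for an orthogonal sum $\mathcal H=\mathcal H_K\oplus\mathcal H_M$. For an index set $\Lambda$ write $\|x\|_\Lambda=\sum_{\eta\in\Lambda}|\langle x,\phi_\eta\rangle|$. Suppose $\|x^0\|_\Phi,\|n\|_\Phi<\infty$, and let $x^\star$ minimize $\|x\|_\Phi$ subject to $P_Kx=P_K(x^0+n)$. A minimizer exists, because $\|\cdot\|_\Phi$ is weakly lower semicontinuous and dominates the Hilbert norm.

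### 2.1 $\ell_1$ Minimization

For $\tilde\phi_\eta=P_M\phi_\eta$, the following is the argument of [KKZ, GK]. We will use the freedom to alter $\tilde\phi_\eta$ on the known part.

**Proposition 2.1.** *Suppose that vectors $\tilde\phi_\eta$, $\eta\in\Lambda$, satisfy $P_M\tilde\phi_\eta=P_M\phi_\eta$ and*
$$\sup_{\eta'}\sum_{\eta\in\Lambda}|\langle\tilde\phi_\eta,\phi_{\eta'}\rangle|\le\tfrac14.$$
*Then $\|x^\star-x^0\|_\Phi\le4\|x^0\|_{\Lambda^c}+5\|n\|_\Phi$.*

*Proof.* Put $y=x^0+n$ and $u=x^\star-y\in\mathcal H_M$. For $\eta\in\Lambda$,
$$\langle u,\phi_\eta\rangle=\langle u,\tilde\phi_\eta\rangle=\sum_{\eta'}\langle u,\phi_{\eta'}\rangle\langle\phi_{\eta'},\tilde\phi_\eta\rangle.$$
Hence $\|u\|_\Lambda\le\frac14\|u\|_\Phi$. By minimality,
$$\|y\|_\Phi\ge\|y+u\|_\Phi\ge\|y\|_\Lambda-\|u\|_\Lambda+\|u\|_{\Lambda^c}-\|y\|_{\Lambda^c}.$$
So $\frac12\|u\|_\Phi\le\|u\|_\Phi-2\|u\|_\Lambda\le2\|y\|_{\Lambda^c}$, and the triangle inequality finishes the proof. ∎

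The same minimality gives a bound in the other direction.

**Proposition 2.2.** *Let $n=0$, and let $g\in\mathcal H_M$ have finite analysis norm. For every index set $B$,*
$$\|x^\star-x^0\|_B\ge\tfrac12\|g\|_\Phi-\|g\|_{B^c}-\|x^0-g\|_B.$$

*Proof.* The vector $y=x^\star-g$ is feasible, so
$$\|y\|_\Phi\ge\|y+g\|_\Phi\ge\|g\|_B-\|y\|_B+\|y\|_{B^c}-\|g\|_{B^c}.$$
Thus $2\|y\|_B\ge\|g\|_\Phi-2\|g\|_{B^c}$. Now use $\|y\|_B\le\|x^\star-x^0\|_B+\|x^0-g\|_B$. ∎

### 2.2 Thresholding and Clipping

To *clip* $y$ at level $\beta$ means to project each coefficient $\langle y,\phi_\eta\rangle$ onto the disc of radius $\beta$ and then to synthesize.

**Proposition 2.3.** *Let $y\in\mathcal H$ and $\beta>0$.*

*(a) Let $I$ contain the support of $\Phi^*x^0$, and suppose $|\langle y-x^0,\phi_\eta\rangle|\le\beta/2$ on $I$. With $\mathcal T=\{\eta\in I:|\langle y,\phi_\eta\rangle|\ge\beta\}$,*
$$\|\Phi\mathbb 1_{\mathcal T}\Phi^*y-x^0\|_2^2\le2\beta\|x^0\|_\Phi.$$

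*(b) If $\|\Phi^*x^0\|_\infty\le\beta$ and $y^\flat$ is $y$ clipped at level $\beta$, then $\|y^\flat-x^0\|_2^2\le2\beta\|y-x^0\|_\Phi$.*

*Proof.* In (a), each coefficient is in error by at most $\min\{2\beta,|\langle x^0,\phi_\eta\rangle|\}$. In (b), it is in error by at most $\min\{2\beta,|\langle y-x^0,\phi_\eta\rangle|\}$. The synthesis operator has norm at most one. ∎

## 3 Mathematical Model

In this section $\Phi$ is either system. We abbreviate
$$f=f_j,\qquad a=a_j,\qquad\lambda=2^ja^{1/2}.$$

### 3.1 Needles

For a scale $\nu$, a unit vector $d$ and a point $z$, define the envelope
$$U^N_{\nu,d,z}(x)=(4^\nu/a_\nu)^{1/2}\,\langle4^\nu d\cdot(x-z)\rangle^{-N}\,\langle(x-z)/a_\nu\rangle^{-N}.$$
A *needle* of order $k$, scale $j$, direction $d$ and center $z$ is a smooth function $\mu$ with
$$|\partial^\alpha\partial_{d^\perp}^l\mu|\le C_{\alpha,N}\,4^{j|\alpha|}a^{-l}\,U^N_{j,d,z}\qquad\text{for all }\alpha,\ N\text{ and }0\le l\le k.$$
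For a family of needles, the constants are understood to be uniform. By (F1), frame elements are needles of every order. We write $U_\mu^N$ and $U_\eta^N$ for the envelopes of $\mu$ and $\phi_\eta$.

For a frame element of direction $e$, put
$$\theta=|d\cdot e^\perp|,\qquad\omega(\eta)=1+4^ja\,\theta+|z-z_\eta|/a+4^j|e\cdot(z-z_\eta)|.$$
Let $B(r,S)$ be the set of $\eta$ with $|\nu-j|\le r$ and $\omega(\eta)\le S$. The next lemma is proved in Section 8.

**Lemma 3.1.** *Let $\mu$ be a needle of order $k\ge2$ and scale $j\ge0$.*

*(i) The sum of $|\langle\mu,\phi_\eta\rangle|$ over all $\eta$ of scale $\nu$ is at most $C2^{-|\nu-j|/2}$.*

*(ii) If $0\le s<k-1$, then $\sum_{|\nu-j|\le r}\omega(\eta)^s|\langle\mu,\phi_\eta\rangle|\le C_{r,s}$.*

*(iii) $\#B(r,S)\le C_rS^3$.*

### 3.2 Image Model

Choose $0\le b\in C_c^\infty((-1,1))$ with $\sum_{q\in\mathbb Z}b(t-q)=1$. Put $b_q(t)=b(t/a-q)$ and $t_q=qa$. We cut the image in two ways. Let $\lambda\mu_q$ be the function (1) with $w$ replaced by $b_qw$, and let $\lambda\tilde\mu_q(x)=b_q(x_1)f(x)$. Then
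$$f=\lambda\sum_{q\in Q_0}\mu_q,\qquad Q_0=\{q:|t_q|\le\rho+a\}.$$

**Lemma 3.2.** *If $\gamma\in\mathcal K^k$ with $2\le k<\infty$, then $\mu_q$ and $\tilde\mu_q$ are needles of order $k$ and scale $j$. Their center is $z_q=(t_q,\gamma(t_q))$, and their direction is the unit normal $d_q$ to the curve there. In the wavelet case they are needles of every order.*

*Proof.* Write $t=x_1+4^{-j}u$ and $Y=4^j(x_2-\gamma(t))$. Then
$$f(x)=4^j\int w(t)F(-u,Y)\,du. \tag{3}$$
The functions $\lambda\mu_q$ and $\lambda\tilde\mu_q$ arise by inserting the factor $b_q(t)$ or $b_q(x_1)$. In either case $|t-t_q|$ and $|x_1-t_q|$ are at most $a\langle u\rangle$ on the support of the integrand.

Since $4^ja^2\le1$, Taylor's formula gives
$$Y=4^j\big(x_2-\gamma(t_q)-\gamma'(t_q)(x_1-t_q)\big)+O(\langle u\rangle^2).$$
Hence $\langle4^jd_q\cdot(x-z_q)\rangle$ and $\langle(x-z_q)/a\rangle$ are both at most $C\langle Y\rangle\langle u\rangle^2$.

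Let $v=(1,\gamma'(t_q))$. For fixed $u$,
$$a\partial_vY=a4^j(\gamma'(t_q)-\gamma'(t))=O(\langle u\rangle),\qquad(a\partial_v)^lY=-a^l4^j\gamma^{(l)}(t)=O(1)\quad(2\le l\le k).$$
Powers of $a\partial_v$ applied to $w$ and $b_q$ are bounded. As $F$ is a Schwartz function and $4^j/\lambda=(4^j/a)^{1/2}$, the needle estimates follow for $\alpha=0$.

Applying $\partial^\alpha$ to (1) replaces $F$ by $4^{j|\alpha|}\partial^\alpha F$, and each derivative of $b_q(x_1)$ costs $a^{-1}\le4^j$. This gives the estimates for all $\alpha$. For wavelets $a^{-1}=4^j$, so the order imposes no restriction. ∎

We write $B_q(r,S)$ for the set $B(r,S)$ belonging to $(d_q,z_q)$.

**Lemma 3.3.** *Let $\gamma\in\mathcal K^2$, and put $Z_s(y)=\int F(-u,y-su)\,du$.*

*(i) $|4^{-j}f(t,\gamma(t)+4^{-j}y)-w(t)Z_{\gamma'(t)}(y)|\le C4^{-j}\langle y\rangle^{-1}$, and no $Z_s$ vanishes identically. Consequently $\int|f(t,x_2)|^2dx_2\asymp4^j$, uniformly for $t$ in a compact subset of $(-\rho,\rho)$.*

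*(ii) If $\chi=\chi(x_1)$ is bounded and $|\nu-j|\le r$, then*
$$|\langle\chi f,\phi_\eta\rangle|\le C_r\frac\lambda a\int|\chi(t)|\,\langle(t-t_\eta)/a\rangle^{-3}dt.$$

*(iii) There is a constant $r_0$ such that $\langle f,\phi_\eta\rangle=0$ for $|\nu-j|>r_0$. Moreover,*
$$\|\Phi^*f\|_\infty\le C\lambda,\qquad\|f\|_\Phi\asymp\lambda/a,\qquad\|f\|_2\asymp2^j.$$

*Proof.* (i) At the point in question, the quantity $Y$ in (3) differs from $y-\gamma'(t)u$ by at most $A_24^{-j}u^2$, and both lie within $A_1|u|$ of $y$. The weight differs from $w(t)$ by $O(4^{-j}|u|)$. The mean value theorem gives the estimate. Since $\hat Z_s(\xi)=\hat F(-s\xi,\xi)$, the norm $\|Z_s\|_2$ is positive and continuous in $s$.

(ii) By (3), $\int|f|\,dx_2\le\|w\|_\infty\|F\|_1$. By (F1), $|\phi_\eta(x)|\le C_r(\lambda/a)\langle(x_1-t_\eta)/a\rangle^{-3}$.

(iii) The first claim follows from the Fourier supports, and the $\ell_\infty$ bound from (ii). Lemmas 3.1(i) and 3.2 give $\|f\|_\Phi\le C\lambda/a$. The remaining bounds follow from
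$$c4^j\le\|f\|_2^2\le\|\Phi^*f\|_\infty\|f\|_\Phi\qquad\text{and}\qquad\lambda^2/a=4^j.\qquad∎$$

### 3.3 Clusters Adapted to the Mask

The cluster will be thick where the gaps are narrow, and thin or empty where they are wide. Call $\varepsilon:\mathbb R\to(0,2]$ a *mesh function* if
$$\varepsilon(t)\le\varepsilon(t')\langle(t-t')/a\rangle\qquad\text{for all }t,t'. \tag{4}$$
Given such a function and $0<c_0\le1$, define
$$S_q=c_0\,\varepsilon(t_q)^{-1/6},\qquad\Lambda=\bigcup_{q\in Q_0}B_q(r_0,S_q). \tag{5}$$

**Lemma 3.4.** *If the $\mu_q$ have order $k$ and $0<s<k-1$, then*
$$\|f\|_{\Lambda^c}\le C_s\,c_0^{-s}\lambda\sum_{q\in Q_0}\varepsilon(t_q)^{s/6}, \tag{6}$$
$$\sup_t\sum_{\eta\in\Lambda}\varepsilon(t_\eta)\langle(t-t_\eta)/a\rangle^{-2}\le Cc_0^6. \tag{7}$$

*Proof.* Only scales with $|\nu-j|\le r_0$ contribute to (6). By Lemma 3.1(ii), the coefficients of $\mu_q$ at these scales and outside $B_q(r_0,S_q)$ have $\ell_1$ norm at most $C_sS_q^{-s}$. This proves (6).

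If $\eta\in B_q(r_0,S_q)$, then $\langle(t_\eta-t_q)/a\rangle\le S_q$. By (4), its term in (7) is at most $S_q^3\varepsilon(t_q)\langle t/a-q\rangle^{-2}$. There are at most $CS_q^3$ such $\eta$, and $S_q^6\varepsilon(t_q)=c_0^6$. Summing over $q$ proves (7). ∎

## 4 Positive Results for Wavelets

Let $\Phi$ be the wavelet frame. Then $a=4^{-j}$, $\lambda=1$ and $\|f\|_\Phi\asymp4^j$.

**Theorem 4.1.** *For $\gamma\in\mathcal K^2$,*
$$\|L_j-f_j\|_\Phi\le C\sum_{q\in Q_0}\langle4^j\operatorname{dist}(t_q,E_j^c)\rangle^{-2}.$$

*Proof.* We may assume that there is a gap. Use (5) with the mesh function $\varepsilon(t)=\langle4^j\operatorname{dist}(t,E_j^c)\rangle^{-1}$, which equals one on the gaps. For $\eta\in\Lambda$ we have $\int|\phi_\eta|\,dx_2\le C\langle4^j(x_1-t_\eta)\rangle^{-3}$. By (4) and (7),
$$\sum_{\eta\in\Lambda}\int|P_M\phi_\eta|\,dx_2\le Cc_0^6\qquad\text{for every }x_1.$$
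Every wavelet, of any scale, satisfies $\int\sup_{x_2}|\phi_{\eta'}|\,dx_1\le C$. Hence $\sum_{\eta\in\Lambda}|\langle P_M\phi_\eta,\phi_{\eta'}\rangle|\le Cc_0^6$, which is at most $\frac14$ for a small fixed $c_0$. Apply Proposition 2.1, and (6) with $s=12$. ∎

## 5 Positive Results for Shearlets

Let $\Phi$ be the shearlet frame. Then $a=2^{-j}$, $\lambda=2^{j/2}$ and $\|f\|_\Phi\asymp2^{3j/2}$.

### 5.1 $\ell_1$ Minimization

Call a gap *short* if its length is at most $2^{-j}$, and let $X$ be the union of the other gaps. Define a continuous, piecewise linear function $\Delta$ as follows.

* On a short gap $G$ with midpoint $c_G$, put $\Delta(t)=t-c_G$.
* On the two intervals of length $4^{-j}/2$ adjacent to $G$, let $\Delta$ return linearly to zero.
* Elsewhere put $\Delta=0$.

By the assumption on $E_j$, the adjacent intervals lie in $E_j$ and have disjoint interiors. The *modified mask*
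$$m=\Delta'+\mathbb 1_X$$
therefore equals one on every gap. We regard $m$ and $\Delta$ as functions of $x_1$.

As mesh function we take
$$\varepsilon(t)=2^{-j}+\sup_G\frac{\min\{1,2^j|G|\}}{\langle2^j\operatorname{dist}(t,G)\rangle},$$
where $G$ runs over all gaps and an empty supremum is zero. It satisfies (4). On a short gap $G$ and its adjacent intervals, $|\Delta|\le|G|/2$ and $|\Delta'|\le\max\{1,4^j|G|\}$. Hence
$$|\Delta|\le2^{-j}\varepsilon,\qquad|\Delta'|\le2^{j+1}\varepsilon,\qquad\mathbb 1_X\le\varepsilon. \tag{8}$$

Call a needle *flat* if its direction satisfies $|d_2|\ge(2+2A_1)^{-1}$. The next lemma is the main estimate of the paper.

**Lemma 5.1.** *(a) Fix $r\ge0$. Let $\mu$ be a flat needle of order one, scale $j$ and center $z$. For every shearlet $\phi_{\eta'}$ of scale $\nu\ge j-r$,*
$$|\langle m\mu,\phi_{\eta'}\rangle|\le C_r\,\varepsilon(z_1)\,\langle2^j(z_1-t_{\eta'})\rangle^{-2}.$$
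*(b) If $\mu$ is a flat shearlet whose scale is within $r_0$ of $j$, the same bound holds for all $\eta'$.*

*Proof.* (a) Let $d$ and $e$ be the directions of $\mu$ and $\phi_{\eta'}$. Put $\theta=|d\cdot e^\perp|$ and $\Pi=\varepsilon(z_1)\langle2^j(z_1-t_{\eta'})\rangle^{-2}$. By (4) and $\nu\ge j-r$,
$$\varepsilon(x_1)\,U^5_\mu U^5_{\eta'}\le C\,\Pi\,U^2_\mu U^2_{\eta'}.$$
We estimate the integral of $U^2_\mu U^2_{\eta'}$ in two ways. Bounding $U^2_\mu$ by its maximum gives $C2^{3(j-\nu)/2}$. Changing to the coordinates $(d\cdot x,e\cdot x)$, whose Jacobian is $\theta$, gives $C2^{3(j+\nu)/2}4^{-j-\nu}/\theta\le C2^{-j}/\theta$. Together,
$$\int\varepsilon(x_1)\,U^5_\mu U^5_{\eta'}\,dx\le\frac{C\,\Pi}{1+2^j\theta}. \tag{9}$$
By (8), this settles the term $\mathbb 1_X$.

For the term $\Delta'$, let $v=(1,-d_1/d_2)$. This vector is bounded and parallel to $d^\perp$, and $\partial_v\Delta=\Delta'$. Dividing $\hat g_{\eta'}$ by $2\pi i\zeta_1$ in (F1), we can write $\phi_{\eta'}=4^{-\nu}\partial_e\psi$, where $\psi$ obeys the same estimates as $\phi_{\eta'}$. Integrating by parts first along $v$ and then along $e$ gives
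$$\langle\Delta'\mu,\phi_{\eta'}\rangle=4^{-\nu}\Big(\langle\partial_e(\Delta\,\partial_v\mu),\psi\rangle+\langle\partial_e(\Delta\mu),\partial_v\psi\rangle\Big).$$
This is legitimate because $\Delta$ is bounded and Lipschitz. By (8) and the needle estimates,
$$|\partial_e(\Delta\,\partial_v\mu)|\le C4^j\varepsilon U^5_\mu,\qquad|\partial_e(\Delta\mu)|\le C2^j\varepsilon U^5_\mu.$$
Since $|v\cdot e|\le C\theta$, we also have $|\partial_v\psi|\le C(2^\nu+4^\nu\theta)U^5_{\eta'}$. Therefore
$$|\langle\Delta'\mu,\phi_{\eta'}\rangle|\le C\big(4^{j-\nu}+2^{j-\nu}+2^j\theta\big)\int\varepsilon\,U^5_\mu U^5_{\eta'}\le C\,\Pi,$$
by (9).

(b) Such a shearlet is also a needle of scale $j$. By (F1) and flatness, $|\xi_2|\ge c4^j$ on the support of $\hat\mu$. On the support of $\hat\phi_{\eta'}$ we have $|\xi_2|\le C4^\nu$. If $\nu<j-r$ with $r$ a large constant, Plancherel's theorem in $x_2$ gives $\int\mu\,\overline{\phi_{\eta'}}\,dx_2=0$ for every $x_1$. Thus $\langle m\mu,\phi_{\eta'}\rangle=0$. Part (a) covers the other scales. ∎

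It remains to compare the mesh function with the gap lengths.

**Lemma 5.2.** *For integers $N\ge1$,*
$$2^{-j}\sum_{q\in Q_0}\varepsilon(t_q)^2\le C(D_j+2^{-j}),\qquad2^{-j}\sum_{q\in Q_0}\varepsilon(t_q)^{N+1}\le C_N(D_{j,N}+2^{-Nj}).$$

*Proof.* For the first bound take $J=[-\rho,\rho]$ and $N=1$. For the second take $J=[-\rho-1,\rho+1]$. Write $\tau_G=\min\{1,2^j|G|\}$, and call $G$ *inner* if $\tau_G\le2^j|G\cap J|$.

A gap that is not inner is not contained in $J$ and meets $J$ in length less than $2^{-j}$. All its points thus lie within $2^{-j}$ of $J^c$. It follows that
$$\varepsilon(t)^{N+1}\le C_N\Big(2^{-j(N+1)}+\langle2^j\operatorname{dist}(t,J^c)\rangle^{-N-1}+\sum_{G\text{ inner}}\tau_G^{N+1}\langle2^j\operatorname{dist}(t,G)\rangle^{-2}\Big).$$
Sum over $t=t_q$, $q\in Q_0$, and multiply by $2^{-j}$. In both cases the first two terms contribute $O(2^{-Nj})$. An inner gap contributes at most
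$$C2^{-j}\tau_G^{N+1}(1+2^j|G\cap J|)\le2C\,\tau_G^N|G\cap J|.$$
The sum of $\tau_G^N|G\cap J|$ over all gaps is $D_j$ or $D_{j,N}$, respectively. ∎

**Theorem 5.3.** *Let $L_j$ solve (2) for the shearlet frame, with noise $n$.*

*(a) If $\gamma\in\mathcal K^2$, then*
$$\|L_j-f_j\|_\Phi\le C(D_j+2^{-j})^{1/24}\|f_j\|_\Phi+5\|n\|_\Phi.$$

*(b) If $N\ge1$ is an integer and $\gamma\in\mathcal K^{6N+8}$, then*
$$\|L_j-f_j\|_2\le\|L_j-f_j\|_\Phi\le C_N(D_{j,N}+2^{-Nj})\|f_j\|_\Phi+5\|n\|_\Phi.$$

*Proof.* Define $\Lambda$ by (5). Since $\varepsilon\ge2^{-j}$, we have $S_q\le2^{j/6}$. The direction of each $\eta\in B_q(r_0,S_q)$ therefore satisfies $|d_q\cdot e^\perp|\le2^{-5j/6}$. The second coordinate of $d_q$ is at least $(1+A_1)^{-1}$ in modulus, so every element of $\Lambda$ is flat.

Put $\tilde\phi_\eta=m\phi_\eta$, so that $P_M\tilde\phi_\eta=P_M\phi_\eta$. By Lemma 5.1(b) and (7),
$$\sup_{\eta'}\sum_{\eta\in\Lambda}|\langle\tilde\phi_\eta,\phi_{\eta'}\rangle|\le Cc_0^6\le\tfrac14$$
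for a small fixed $c_0$. Proposition 2.1 and (6) give, for $\gamma\in\mathcal K^k$ and $0<s<k-1$,
$$\|L_j-f_j\|_\Phi\le C_s\|f_j\|_\Phi\cdot2^{-j}\sum_{q\in Q_0}\varepsilon(t_q)^{s/6}+5\|n\|_\Phi.$$
For (b), take $s=6N+6$ and apply Lemma 5.2. For (a), take $s=\frac12$. Hölder's inequality bounds the normalized sum by $C\big(2^{-j}\sum_q\varepsilon(t_q)^2\big)^{1/24}$, and Lemma 5.2 applies again. ∎

For a smooth curve and one gap of width $h$, part (b) bounds the relative $L^2$ error by $C2^{j/2}(h+2^{-j})$. This contains the shearlet $\ell_1$ theorem of [KKZ].

### 5.2 Thresholding

The function $y_j=(1-m)f_j$ vanishes on the gaps, so it can be computed from the data.

**Theorem 5.4.** *Let $\gamma\in\mathcal K^2$, and suppose all gaps have length at most $h$, where $4^{-j}\le h\le2^{-j}$. For a sufficiently large constant $C_1$, put $\beta_j=C_12^{3j/2}h$ and*
$$\mathcal T_j=\{\eta:|\nu-j|\le r_0,\ |\langle y_j,\phi_\eta\rangle|\ge\beta_j\}.$$
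*Then $\|\Phi\mathbb 1_{\mathcal T_j}\Phi^*y_j-f_j\|_2\le C(2^jh)^{1/2}\|f_j\|_2$.*

*Proof.* Here $\varepsilon\le2^{j+1}h$. Apply Lemma 5.1(a) to each $\mu_q$ and sum over $q$. This gives $|\langle y_j-f_j,\phi_\eta\rangle|\le C2^{3j/2}h\le\beta_j/2$ for $|\nu-j|\le r_0$. By Proposition 2.3(a), the squared error is at most $C2^{3j}h$. ∎

## 6 Comparison with Wavelets and with Arbitrary Methods

### 6.1 A Lower Bound for $\ell_1$ Minimization

Let $\Phi$ be either frame, with element length $a=a_j$. The following bound needs no noise and holds for each individual curve, including the straight line.

**Theorem 6.1.** *For each compact interval $J\subset(-\rho,\rho)$ there are $R\ge6$ and $c>0$ with the following property. Let $M_j$ be the sum of $|G\cap J|$ over all gaps $G$ with $|G\cap J|\ge Ra_j$. Then, for every $\gamma\in\mathcal K^2$ and every solution of (2),*
$$\|L_j-f_j\|_\Phi\ge cM_j\|f_j\|_\Phi,\qquad\|L_j-f_j\|_2^2\ge cM_j\|f_j\|_2^2.$$

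*Proof.* We choose $R\ge6$ at the end, and may assume $M_j>0$. Let $Q$ consist of those $q$ for which $(t_q-a,t_q+a)\subseteq G\cap J$ for some gap $G$ counted in $M_j$. Each such gap contributes a run of at least $|G\cap J|/(2a)$ consecutive integers. Hence $\#Q\ge M_j/(2a)$, and there are at most $2\#Q/R$ runs.

We apply Proposition 2.2 to
$$g=\sum_{q\in Q}b_q(x_1)f=\lambda\sum_{q\in Q}\tilde\mu_q,$$
which vanishes on the known set. There are three terms to estimate.

First, Lemma 3.3(i) gives $\langle g,f\rangle\ge c4^ja\,\#Q=c\lambda^2\#Q$. Since $\langle g,f\rangle\le\|g\|_\Phi\|\Phi^*f\|_\infty$, we obtain
$$\|g\|_\Phi\ge c_1\lambda\,\#Q,$$
with $c_1>0$ independent of $R$.

Second, by Lemma 3.1(i) and (ii) we can choose $r$, and then $S$, such that $\|\tilde\mu_q\|_{B_q(r,S)^c}\le c_1/8$ for all $q$. These choices do not depend on $R$. With $B=\bigcup_{q\in Q}B_q(r,S)$,
$$\|g\|_{B^c}\le\tfrac18c_1\lambda\,\#Q.$$

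Third, $f-g=\sum_{q'\notin Q}b_{q'}(x_1)f$. For $\eta\in B_q(r,S)$, Lemma 3.3(ii) gives
$$|\langle f-g,\phi_\eta\rangle|\le C_{r,S}\,\lambda\sum_{q'\notin Q}\langle q-q'\rangle^{-3}.$$
Summing the last series over $q$ in one run gives at most an absolute constant. By Lemma 3.1(iii), $\|f-g\|_B\le C_{r,S}\lambda\,\#Q/R$. Fix $R$ so that this is at most $\frac18c_1\lambda\,\#Q$.

Proposition 2.2 now yields
$$\|L_j-f\|_B\ge\tfrac14c_1\lambda\,\#Q.$$
As $\|f\|_\Phi\asymp\lambda/a$, this proves the first inequality. Since $\#B\le C\#Q$, the Cauchy–Schwarz inequality and the Parseval property give $\|L_j-f\|_2^2\ge c\lambda^2\#Q\ge c\,4^jM_j$. This is the second. ∎

### 6.2 Shearlets versus Wavelets

Take $J=[-\rho/2,\rho/2]$, and an $R$ that works for both frames. We begin with the mask of [KKZ].

**Corollary 6.2.** *Let $\gamma\in\mathcal K^\infty$, and let the only gap be $(-h/2,h/2)$, where $4^{-j}\le h\le\rho$.*

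*(a) For shearlets and $h\le2^{-j}$, we have $\|L_j-f_j\|_2\le C_N(2^jh)^N\|P_Mf_j\|_2$ for every $N$.*

*(b) For shearlets and $h\ge R2^{-j}$, and for wavelets and $h\ge R4^{-j}$, we have $\|L_j-f_j\|_2\ge c\|P_Mf_j\|_2$.*

*Proof.* By Lemma 3.3(i), $\|P_Mf_j\|_2\asymp2^jh^{1/2}\ge1$. Part (b) is Theorem 6.1 with $M_j=h$. For (a), Theorem 5.3(b) with $N+2$ in place of $N$ bounds the error by
$$C_N2^{3j/2}\big(h(2^jh)^{N+2}+2^{-(N+2)j}\big).$$
Divide by $2^jh^{1/2}$ and use $2^{-j}\le2^jh\le1$. ∎

So for $4^{-j}\ll h\ll2^{-j}$, shearlets fill the gap, whereas wavelets improve on zero filling by at most a constant factor. With many gaps, the difference is visible relative to the whole image. Let $0<\delta<1$.

**Corollary 6.3.** *(a) (Regular traces.) Let $\gamma\in\mathcal K^\infty$. Let $E_j$ consist of intervals of length $4^{-j}$ separated by gaps of a common length in $[R4^{-j},2^{-(1+\delta)j}]$. Then $\|L_j-f_j\|_2/\|f_j\|_2$ is $O(2^{-Nj})$ for every $N$ with shearlets, and is at least $c>0$ with wavelets.*

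*(b) (Random traces.) Let $\gamma\in\mathcal K^2$. Include each column $4^{-j}[l,l+1]$, $l\in\mathbb Z$, in $E_j$ independently with probability $p_j>0$. For any measurable choice of minimizers, $\|L_j-f_j\|_\Phi/\|f_j\|_\Phi\to0$ in probability if and only if*
$$2^jp_j\to\infty\quad\text{(shearlets)},\qquad p_j\to1\quad\text{(wavelets)}.$$
*These conditions are also necessary for the relative $L^2$ error to tend to zero in probability. If $\gamma\in\mathcal K^\infty$ and $p_j\ge2^{-(1-\delta)j}$, then shearlets give $\mathbb E\|L_j-f_j\|_2=O(2^{-Nj})$ for every $N$.*

*Proof.* (a) We have $D_{j,N}\le C2^{-\delta Nj}$ for every $N$, and $M_j\ge|J|/2$ for wavelets. Apply Theorems 5.3(b) and 6.1.

(b) For $t$ in the interior of a column, $4^jh_j(t)$ is at most the sum of two geometric variables of mean $1/p_j$. Hence
$$\mathbb ED_j\le C(2^jp_j)^{-1},\qquad\mathbb ED_{j,N}\le C_N(2^jp_j)^{-N}.$$
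Theorem 5.3 gives both positive statements for shearlets.

For wavelets, summing over the missing columns shows that each term in Theorem 4.1 has expectation at most $C(1-p_j)$. The expected relative error is therefore at most $C(1-p_j)$.

For necessity, let $t$ lie in the left half of $J$. It is counted in $M_j$ whenever all columns meeting $[t,t+Ra_j]$ are missing. Thus
$$\mathbb EM_j\ge\tfrac12|J|\,(1-p_j)^{R4^ja_j+2}.$$
If the stated condition fails, the right side is bounded below along a subsequence. Since $M_j\le|J|$, the variable $M_j$ does not tend to zero in probability. Apply Theorem 6.1. ∎

### 6.3 Optimality among All Methods

Let $\Phi$ be the shearlet frame. Since $f_j$ is real analytic, exact data on one trace determine it. A lower bound for arbitrary methods must therefore allow some noise, and any polynomially small amount is enough.

Fix $N_0\ge0$. A *method* is any sequence of maps $\mathcal R_j:L^2(E_j\times\mathbb R)\to L^2(\mathbb R^2)$. It *succeeds* in a norm $\|\cdot\|$ if
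$$\sup\left\{\frac{\|\mathcal R_j(P_K(f_j+n))-f_j\|}{\|f_j\|}:\ \gamma\in\mathcal K^2,\ \|n\|_\Phi\le2^{-N_0j}\right\}\longrightarrow0.$$
Clipping is performed at level $C2^{j/2}$, with $C$ from Lemma 3.3(iii).

**Theorem 6.4.** *For any sequence $(E_j)$ as in Section 1.1, the following are equivalent.*

1. *$D_j\to0$.*
2. *Shearlet $\ell_1$ minimization succeeds in $\|\cdot\|_\Phi$.*
3. *Shearlet $\ell_1$ minimization followed by clipping succeeds in $L^2$.*
4. *Some method succeeds in $\|\cdot\|_\Phi$ or in $L^2$.*

*Proof.* Theorem 5.3(a) gives $1\Rightarrow2$. We have $2^{j/2}\|f_j\|_\Phi\asymp\|f_j\|_2^2$. So by Proposition 2.3(b), clipping turns any method that succeeds in $\|\cdot\|_\Phi$ into one that succeeds in $L^2$. This gives $2\Rightarrow3$, and $3\Rightarrow4$ is trivial.

It remains to show that no method succeeds in $L^2$ if $D_j\not\to0$. We use the standard two-point argument.

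There are $\delta\in(0,1)$ and a compact interval $J\subset(-\rho,\rho)$ such that, along a subsequence,
$$|\{t\in J:h_j(t)\ge\delta2^{-j}\}|\ge\delta.$$
Constants may now depend on $\delta$ and $J$. For these $j$, the set $J\setminus E_j$ contains at least $c2^j$ disjoint open intervals $I$ of length $l=\delta2^{-j}$. Let $c_I$ be their midpoints.

Choose a smooth $\zeta$ supported in $[-\frac14,\frac14]$ and equal to one on $[-\frac18,\frac18]$. Define
$$\gamma_0=0,\qquad\gamma_1(t)=y_04^{-j}\sum_I\zeta\big((t-c_I)/l\big).$$
For a small $y_0>0$ independent of $j$, both curves lie in $\mathcal K^2$. Let $f^0$ and $f^1$ be the corresponding images.

*The images are far apart.* For $|t-c_I|<l/8$, Lemma 3.3(i) gives, uniformly in $t$,
$$\int|f^1-f^0|^2(t,x_2)\,dx_2=4^j\big(w(t)^2\|Z_0(\cdot-y_0)-Z_0\|_2^2+o(1)\big).$$
A nonzero $L^2$ function is not periodic, and these $t$ fill a set of measure at least $c$. Hence $\|f^1-f^0\|_2\ge c2^j$.

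*The data are close.* Choose $\tilde\zeta\in C_c^\infty((-\frac12,\frac12))$ equal to one on $[-\frac38,\frac38]$. Put
$$\chi(x_1)=\sum_I\tilde\zeta\big((x_1-c_I)/l\big),\qquad n=(1-\chi)(f^1-f^0).$$
Then $P_K(f^0+n)=P_Kf^1$.

In the formula for $f^1-f^0$ obtained from (1), only $t\in\operatorname{supp}\gamma_1$ contributes. For such $t$ and for $x_1\in\operatorname{supp}(1-\chi)$, we have $4^j|x_1-t|\ge\delta2^j/8$. Since $F$ is a Schwartz function, each Schwartz seminorm of $n$ is $O(2^{-Nj})$ for every $N$. So the functions $2^{(N_0+1)j}n$ are needles of scale $0$ with uniform constants. By Lemma 3.1(i), $\|n\|_\Phi\le2^{-N_0j}$ for large $j$.

Every method thus returns the same output for the admissible pairs $(\gamma_0,n)$ and $(\gamma_1,0)$. For one of them its $L^2$ error is at least $c2^j/2$, so it does not succeed. ∎

## 7 Extensions and Open Questions

* *Several curves.* Theorem 5.3 holds for a sum of a fixed number of images (1), with $2^{3j/2}$ in place of $\|f_j\|_\Phi$. The curves may cross. One takes the union of their clusters and decreases $c_0$. Vertical tangents are not covered.
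* *Other frames.* The proofs apply to every Parseval frame satisfying (F1)–(F3).
* *The $L^2$ error without clipping.* The equivalence in Theorem 6.4 concerns the analysis norm, or $L^2$ after clipping. For the unclipped minimizer and regular traces, we have proved $L^2$ convergence for smooth curves and gaps up to $2^{-(1+\delta)j}$, and failure for gaps of length $R2^{-j}$ or more. The exponent is thus sharp, but we do not know whether $o(2^{-j})$ suffices in this case.
* *Rates and noise.* The exponent $1/24$ has not been optimized. As in [KKZ], noise is measured in the analysis norm, and we do not treat noise that is small only in $L^2$.

## 8 Appendix: Decay of the Frame Coefficients of a Needle

*Proof of Lemma 3.1.* Fix a block of scale $\nu$ and direction $e$. For wavelets put $\Theta=1$. For shearlets put
$$\Theta=\langle\theta/\theta_\nu\rangle,\qquad\theta_\nu=2^{-\nu}\max\{1,2^{j-\nu}\}.$$
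We claim that, for $\eta$ in the block and every $N$,
$$|\langle\mu,\phi_\eta\rangle|\le C_N\min\{1,4^{j-\nu}\}^2\,\Theta^{-k}\int U^N_\mu U^N_\eta. \tag{10}$$

If $\nu>j$, divide $\hat g_\eta$ by $(2\pi i\zeta_1)^2$. This writes $\phi_\eta=(4^{-\nu}\partial_e)^2\psi$, with $\psi$ again as in (F1). Moving the derivatives to $\mu$ gains $(4^{j-\nu})^2$.

Suppose next that $\Phi$ is the shearlet frame and $\theta\ge C_2\theta_\nu$ for a large constant $C_2>1$. This forces $\nu>0$. In the coordinates of (F1),
$$d^\perp\cdot\xi=4^\nu\theta\,(\pm\zeta_1+\sigma\zeta_2),\qquad|\sigma|\le1/C_2.$$
The last factor is bounded away from zero on the support of $\hat g_\eta$. Dividing by its $k$-th power gives $\phi_\eta=((4^\nu\theta)^{-1}\partial_{d^\perp})^k\psi$, with $\psi$ as in (F1). Moving these derivatives to $\mu$ gains $(2^j/(4^\nu\theta))^k\le(\theta_\nu/\theta)^k$. If $\theta<C_2\theta_\nu$, then $\Theta$ is bounded and no gain is needed. The two divisions can be carried out together, and (10) follows.

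We also use the following bounds, valid for $N\ge2$, the first by (F2):
$$\sum_{\eta\in\text{block}}U^N_\eta\le C(4^\nu/a_\nu)^{1/2},\qquad\int U^N_\mu\le C(4^j/a)^{-1/2}. \tag{11}$$
For shearlets and $p>1$, (F3) and a dyadic decomposition in $\theta$ give
$$\sum_{\text{blocks of scale }\nu}\Theta^{-p}\le C_p\max\{1,2^{j-\nu}\}. \tag{12}$$

(i) By (10) and (11), the sum for wavelets is at most $C4^{\nu-j}\min\{1,4^{j-\nu}\}^2$. By (10)–(12), the sum for shearlets is at most
$$C2^{3(\nu-j)/2}\min\{1,4^{j-\nu}\}^2\max\{1,2^{j-\nu}\}.$$
Both are at most $C2^{-|\nu-j|/2}$.

(ii) Let $|\nu-j|\le r$, so that $\Theta\asymp\langle4^ja\theta\rangle$. For every $x$,
$$|z-z_\eta|\le|x-z|+|x-z_\eta|,$$
$$|e\cdot(z-z_\eta)|\le|e\cdot(x-z_\eta)|+|d\cdot(x-z)|+\theta|x-z|.$$
Hence $\omega(\eta)$ is at most $C_r\Theta$ times the product of the four brackets occurring in $U_\mu(x)$ and $U_\eta(x)$. Take $N\ge s+2$ in (10) and use (11). The block then contributes at most $C_{r,s}\Theta^{s-k}$. Since $k-s>1$, the sum over the blocks is bounded, by (12) for shearlets and by (F3) for wavelets.

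(iii) The set is empty if $S<1$. Otherwise it meets at most $C_rS$ blocks by (F3), and it contains at most $C_rS^2$ elements of each by (F2). ∎
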